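\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\Diff}{Diff}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{The category of solitons of a conformal net}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

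\begin{abstract}
We show that the solitons of any conformal net contain all bimodules of the hyperfinite type
$\mathrm{III}_1$ factor as a full tensor subcategory. For strongly additive nets the two categories are
equivalent if fusion is disregarded. In particular, solitons are never classifiable by countable structures,
and every net has an irreducible soliton which is not covariant under any nontrivial dilation.

Fusion, on the other hand, is rigid. Two completely rational nets have equivalent tensor categories of
solitons if and only if their quasi-local algebras are isomorphic with bounded spread. An irreducible soliton
of such a net commutes with all invertible solitons if and only if it is a DHR sector composed with a
diffeomorphism whose derivative may jump at infinity.
\end{abstract}

\section{Introduction}
A soliton of a conformal net $\A$ is a representation of the observables on the line which is normal on
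half-lines, but may be singular at the point at infinity. The notion goes back to Fr\"ohlich \cite{Fro76}, and
the first examples in chiral theories came from subnets and orbifolds \cite{LR95,LX04,Mug05}. Solitons form a
tensor category $\Sol(\A)$, which Henriques proposed as the value of Chern--Simons theory on a point
\cite{Hen17a}. For completely rational $\A$ he proved that it is a bicommutant category whose Drinfel'd center
is the category of DHR representations \cite{Hen17b}. Del Vecchio, Iovieno and Tanimoto \cite{DIT} proved that
all solitons have positive energy. They also constructed, for every net, a one-parameter group of inequivalent
invertible solitons $\kappa_s$ out of diffeomorphisms with a jump in the derivative. We call these
\emph{kinks}. They asked whether solitons are automatically dilation covariant, and whether one can classify
the solitons of some specific net \cite[Section 6]{DIT}.

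We first answer these two questions, for all conformal nets at once. Let $R$ be the hyperfinite factor of type
$\mathrm{III}_1$. We embed the category of all $R$--$R$ bimodules into $\Sol(\A)$ as a full tensor subcategory.
If $\A$ is strongly additive, the two categories are even equivalent as $W^*$-categories
(Theorem \ref{th:univ}). The classification problem is then the same for all such nets, and it is the
classification of sectors of $R$. For instance, every unitary fusion category is realized by solitons of the
Ising net. The embedding also gives irreducible solitons which are not dilation covariant
(Theorem \ref{th:dil}).

What distinguishes one net from another must therefore lie in the fusion of solitons, and our two main results
concern this structure. Both are for completely rational nets. The first characterizes the kinks: an irreducible
soliton commutes with all invertible solitons precisely when it is the product of a kink and a DHR sector, and
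every other irreducible soliton has uncountably many inequivalent conjugates (Theorem \ref{th:center}). No
assumption is made on the index. This is a counterpart for solitons of the theorem that centrally trivial
automorphisms of $R$ are modular \cite{KST92}, see also \cite{Con75,MT09}. That theorem does not apply directly,
because we control only the central sequences localized at one end of an interval.

The second result says exactly what the tensor category remembers: $\Sol(\A)$ and $\Sol(\B)$ are equivalent if
and only if the quasi-local algebras of $\A$ and $\B$ are isomorphic with bounded spread
(Theorem \ref{th:complete}). This is the relation which underlies the Brauer group of Jones, Sopenko and
Thorngren and their description of invertible phases \cite{JST26}. Combined with a recent theorem of Sopenko
\cite{Sop26}, it shows that the soliton category of a holomorphic net determines the central charge, although
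all these categories have trivial Drinfel'd center and embed fully into each other. The closest earlier result
that we know is due to Henriques and Penneys \cite{HP23}, who used Popa's uniqueness theorem to show that Morita
equivalent fusion categories have equivalent commutants. We use that theorem in a similar way.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:general} contains the results on arbitrary nets.
Central solitons are determined in Section \ref{sec:center}, and soliton categories are compared in
Section \ref{sec:tensor}. Section \ref{sec:outlook} lists what remains open.

\section{Preliminaries}\label{sec:pre}
\subsection{Conformal nets and the factor $R$}
A conformal net $(\A,U,\Omega)$ is a diffeomorphism covariant net on $S^1=\RR\cup\{\infty\}$, as in
\cite[Section 2.1]{DIT}. Hilbert spaces are separable, and we exclude the trivial net. We write $\HH$ for the
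vacuum Hilbert space, $\omega$ for the vacuum state, $\delta_s$ for the adjoint action of the dilation
$x\mapsto e^sx$, and
\[ N_a=\A(a,\infty),\qquad M=N_0 . \]
The following facts are standard \cite{GF93,DIT}. The net is additive and Haag dual on $S^1$. The algebras of
bounded intervals generate $B(\HH)$, hence $\bigcap_bN_b=\CC$. The restriction of $\Ad U(\gamma)$ to $\A(I)$
depends only on $\gamma|_I$, and $U(\gamma)\in\A(I)$ if $\gamma$ is supported in $I$. If $\Delta,J$ are the
modular objects of $(M,\Omega)$, then $\Ad\Delta^{it}=\delta_{-2\pi t}$, and $j=\Ad J$ maps $\A(a,b)$ onto
$\A(-b,-a)$. For $x\in M$ and $\xi\in\HH$ we put $\xi x=j(x^*)\xi$, so that $\Omega x=\Delta^{1/2}x\Omega$. The same
notation is used in any standard form.

The net is \textbf{strongly additive} if $\A(a,b)\vee\A(b,c)=\A(a,c)$, or equivalently
$\A(a,b)'\cap\A(a,c)=\A(b,c)$. It is \textbf{completely rational} if the index $\mu_\A$ of the two-interval
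inclusion is finite, and \textbf{holomorphic} if $\mu_\A=1$. A completely rational net is strongly additive
\cite{LX04}, and its DHR representations of finite index form a unitary fusion category \cite{KLM01}.

For $\mu>0$ let $\varphi_\mu$ be the state of $M_2(\CC)$ with density $(1+\mu)^{-1}\mathrm{diag}(1,\mu)$, and let
$\zeta_\mu\in L^2(M_2(\CC))$ be the square root of this density. With $\mu_n$ alternately $2$ and $3$, we set
\[ (R,\varphi_0)=\bigotimes_{n\ge1}(M_2(\CC),\varphi_{\mu_n}). \]
This is the unique injective factor of type $\mathrm{III}_1$ \cite{Haa87}, and $P\otimes R\cong R$ for every
injective factor $P$. The split property is automatic \cite{MTW18}, so each $\A(I)$ is isomorphic to $R$.

We use the Connes--St\o rmer theorem \cite{CS78}: for faithful normal states $\varphi,\psi$ on a
$\mathrm{III}_1$ factor, $\inf_u\|\varphi\circ\Ad u-\psi\|=0$, where $u$ runs over the unitaries. For $M$ one may
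take $u\in\bigcup_k\A(1/k,k)$, as these unitaries are strongly dense. Recall also that the representing vectors in
the natural cone satisfy $\|\xi_\varphi-\xi_\psi\|^2\le\|\varphi-\psi\|$.

For a type III factor $P$, let $\End(P)$ be the tensor category of normal unital endomorphisms. It is equivalent
to the category of nonzero $P$--$P$ bimodules. For $Q\subset P$, let $\End(P;Q)$ be the full subcategory of
endomorphisms which fix $Q$ pointwise.

\subsection{Solitons}
A \textbf{soliton} is a compatible family of normal representations, on a nonzero Hilbert space, of the algebras of
bounded intervals and half-lines of $\RR$. It is \textbf{localized in} $(b,\infty)$ if it acts on $\HH$ and is the
identity on $\A(-\infty,b)$. Since the local algebras are of type III, every soliton is equivalent to such a one,
for any $b$. By Haag duality it then maps $N_a$ into itself for $a\le b$, and intertwiners lie in $N_b$.

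Conversely, a compatible family $\rho\in\End(N_a;\A(a,b))$, $a<b$, defines a soliton. Indeed, given $c$, take a
compactly supported diffeomorphism with $\gamma(c)<b$. Then $\rho=\Ad\big(\rho(U(\gamma))^*U(\gamma)\big)$ on each
$\A(a,c)$, and this extends normally to $\A(-\infty,c)$.

We let $\Sol(\A)$ be the category of solitons localized in right half-lines. Its tensor product is composition,
with $T\otimes1=T$ and $1_\rho\otimes T=\rho(T)$ on morphisms. For strongly additive nets this is the endomorphism
picture of the category in \cite{Hen17b}. The index of $\rho$ localized in $(0,\infty)$ is $[M:\rho(M)]$. All
functors are $*$-functors, and tensor functors have unitary structure maps.

\begin{lemma}\label{lm:ext}
Let $\hat a,a,a',b,e\in S^1$ be in positive cyclic order. If $\rho\in\End(\A(a,e);\A(a,b))$ maps $\A(a',e)$ into
itself, then it extends uniquely to an element of $\End(\A(\hat a,e);\A(\hat a,b))$.
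\end{lemma}
\begin{proof}
Take $\gamma\in\Diff_+(S^1)$ which fixes $[a',e]$ pointwise and sends $\hat a$ to $a$. The endomorphism
$\Ad U(\gamma)^*\circ\rho\circ\Ad U(\gamma)$ of $\A(\hat a,e)$ is the identity on $\A(\hat a,b)$ and equals $\rho$ on
$\A(a',e)$. By additivity it extends $\rho$ and is unique.
\end{proof}

Suppose that $\A$ is strongly additive. Then the invariance of $\A(a',e)$ is automatic, and an element of $N_a$
which intertwines two solitons localized in $(a,\infty)$ on $N_a$ intertwines them everywhere. By
Lemma \ref{lm:ext} and M\"obius covariance, restriction gives tensor equivalences
\begin{equation}\label{eq:restr}
 \Sol(\A)\simeq\End(\A(a,e);\A(a,b)),\qquad a<b<e\le\infty .
\end{equation}
In particular, $\rho(M)'\cap M=\CC$ for an irreducible $\rho$ localized in $(0,\infty)$. The next fact is well known.

\begin{lemma}\label{lm:dhr}
If $\A$ is strongly additive, a soliton $\pi$ which is the identity on $\A(-\infty,a)$ and on $N_b$ extends to a DHR
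representation.
\end{lemma}
\begin{proof}
Given an interval $I\ni\infty$, take a compactly supported $\gamma$ which moves $[a,b]$ out of $I$, and put
$u=U(\gamma)$. Then $\Ad u\circ\pi\circ\Ad u^*=\Ad(u\pi(u)^*)\circ\pi$ is the identity on the algebras of both
components of $I\setminus\{\infty\}$. Define $\pi$ on $\A(I)$ as $\Ad(\pi(u)u^*)$. These definitions are compatible
by strong additivity.
\end{proof}

\subsection{Three known solitons}\label{sec:known}
\paragraph{Kinks.} Let $f$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. On each half-line,
the time $s$ flow of $f(x)x\partial_x$ agrees with a diffeomorphism of $S^1$. It thus defines a soliton $\kappa_s$,
localized in $(1,\infty)$ and equal to $\delta_s$ on $N_b$ for large $b$. We have $\kappa_s\kappa_t=\kappa_{s+t}$. By
\cite[Theorem 3.6]{DIT}, $\kappa_s$ extends to a DHR representation only for $s=0$.

\paragraph{The type III soliton.} Let $\nu:\RR\to(-\infty,0)$ be a diffeomorphism with $\nu(x)=x$ for $x\le-2$ and
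$\nu(x)=-1/x$ for $x\ge1$. In the same way it defines a soliton $\Lambda$, which maps $\A(I)$ onto $\A(\nu I)$
\cite[Theorem 3.7]{DIT}.

\paragraph{The flip soliton.} Longo and Xu \cite{LX04} let the two factors of $\A\otimes\A$ act on $\HH$ through the
two branches of the square root on the circle. This is a soliton of $\A\otimes\A$ with index $\mu_\A$. The two
branches over $I=S^1\setminus[1,2]$ define a normal representation of $(\A\otimes\A)(I)$, which we identify
unitarily with the vacuum representation. The branches are exchanged at $\infty$, so we obtain a soliton $\theta$
which is the identity on $(\A\otimes\A)(-\infty,1)$ and the flip on $(\A\otimes\A)(2,\infty)$. If $\mu_\A<\infty$, it
has a conjugate $\bar\theta$ with the same two properties \cite[Section 2]{Mug05}.

\section{General results on solitons}\label{sec:general}
In this section $\A$ is an arbitrary conformal net.

\subsection{A tensor factor at infinity}
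The construction is a localized form of the splitting arguments of McDuff and Araki \cite{McD70,Ara71}. We call
$v$ a \textbf{matrix unit} if $v^2=0$ and $v^*v+vv^*=1$. It generates a copy of $M_2(\CC)$ in which $v=e_{12}$.

\begin{lemma}\label{lm:units}
For all $\mu,b,\varepsilon>0$ there are a bounded interval $I\subset(b,\infty)$ and a matrix unit $v\in\A(I)$ with
$\|v\Omega-\mu^{1/2}\Omega v\|<\varepsilon$.
\end{lemma}
\begin{proof}
Take a matrix unit $v_0\in\A(1,2)$ and write $M=M_2(\CC)\otimes M^c$ accordingly. The vector $\xi$ of a faithful
normal product state $\varphi_\mu\otimes\varphi$ satisfies $v_0\xi=\mu^{1/2}\xi v_0$. By the Connes--St\o rmer theorem
there is a unitary $u$ in some $\A(1/k,k)$ such that $u\xi u^*$ is as close to $\Omega$ as we like. Then $uv_0u^*$
satisfies the estimate. Dilations preserve the estimate and move the interval beyond $b$.
\end{proof}

Let $F$ be the algebra generated by such a $v$. Then $F\vee j(F)\cong B(L^2(M_2(\CC)))$; let $p$ be the projection
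onto $\zeta_\mu$ in this algebra. Applying $J$ to the estimate gives
$\|\mu^{1/2}v^*\Omega-\Omega v^*\|<\varepsilon$. The equations $v\zeta=\mu^{1/2}\zeta v$ and
$\mu^{1/2}v^*\zeta=\zeta v^*$ determine $\zeta_\mu$ up to a scalar. Hence, with a constant depending only on $\mu$,
\begin{equation}\label{eq:p}
 \|(1-p)\Omega\|\le C_\mu\varepsilon .
\end{equation}

\begin{proposition}\label{pr:split}
There are disjoint bounded intervals $I_n\subset(1,\infty)$ tending to $\infty$, copies $F_n\subset\A(I_n)$ of
$M_2(\CC)$, and a factorization
\[ \HH=\K\otimes\HH_1,\qquad \K=\bigotimes_n\big(L^2(M_2(\CC)),\zeta_{\mu_n}\big), \]
in which $F_n$ and $j(F_n)$ act on the $n$-th factor by left and right multiplication. Thus $\bigvee_nF_n=R$. Every
von Neumann algebra $X\supset R$ which commutes with $\A(-\infty,-1)$ has the form $R\otimes X_1$.
\end{proposition}
\begin{proof}
By Lemma \ref{lm:units} and \eqref{eq:p}, we can choose $I_n$ and $F_n$ so that the projections
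$p_n\in Q_n:=F_n\vee j(F_n)$ satisfy $\sum_n\|(1-p_n)\Omega\|<\infty$. The $Q_n$ commute with each other. The
projections $P_k=\prod_{n>k}p_n$ increase, and $P_k\Omega\to\Omega$. Their supremum commutes with the algebra of every
bounded interval, so it is $1$.

Put $\HH_1=P_0\HH$ and $\zeta=\bigotimes_n\zeta_{\mu_n}$. For $x\in Q_1\vee\dots\vee Q_k$ we have
$P_0xP_0=\langle x\zeta,\zeta\rangle P_0$. Hence $x\zeta\otimes\xi\mapsto x\xi$ defines an isometry
$\K\otimes\HH_1\to\HH$. Its range contains each $P_k\HH$, so it is unitary. Finally, $X$ commutes with $j(R)$, so
$R\otimes1\subset X\subset R\otimes B(\HH_1)$. Any such intermediate algebra splits, by the theorem of Ge and Kadison
\cite{GK96}.
\end{proof}

\subsection{The classification problem}
\begin{theorem}\label{th:univ}
\begin{enumerate}
\item[(a)] There is a fully faithful tensor functor $\End(R)\to\Sol(\A)$, $\rho\mapsto\hat\rho$, which preserves the
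index.
\item[(b)] If $\A$ is strongly additive, there is an equivalence of $W^*$-categories between $\Sol(\A)$ and $\End(R)$
which preserves the index of irreducible objects.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Given $a$, there is $k$ such that $N_a$ commutes with $j(F_n)$ for $n>k$. So $N_a$ is contained in
\[ \Big(\bigvee_{n>k}j(F_n)\Big)'\cong R\otimes j(F_1)\otimes\dots\otimes j(F_k)\otimes B(\HH_1). \]
Let $\hat\rho$ act on this algebra as $\rho\otimes\id$. This is normal and independent of $k$. For $a<1$ it is the
identity on $\A(a,1)$, which commutes with $R$. By Haag duality it maps $N_a$ into itself, so it is a soliton
localized in $(1,\infty)$. With $T\mapsto T\otimes1$ on morphisms we obtain a faithful strict tensor functor. It
preserves the index, because $\hat\rho=\rho\otimes\id$ on $M=R\otimes M_1$.

To prove fullness, let $T\in B(\HH)$ intertwine $\hat\rho$ and $\hat\sigma$. If $I$ is bounded, $\A(I)$ commutes with
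$Q_n$ for $n$ larger than some $k$. So its elements are matrices, with respect to $Q_1\vee\dots\vee Q_k$, with entries
in $1\otimes B(\HH_1)$. These entries lie in algebras of bounded intervals and are fixed by $\hat\rho$ and
$\hat\sigma$. As $I$ varies they generate $1\otimes B(\HH_1)$, since the $\A(I)$ generate $B(\HH)$. Therefore
$T\in B(\K)\otimes1$. It also commutes with every $j(F_n)$, so $T\in R$. It intertwines $\rho$ and $\sigma$ on every
$F_n$, and hence on $R$.

(b) Denote the functor in (a) by $\mathsf F$. By \eqref{eq:restr} and $M\cong R$, there is also a fully faithful,
index preserving functor $\mathsf G:\Sol(\A)\to\End(R)$. We apply the Schr\"oder--Bernstein argument.

Let $\C_0=\End(R)$, let $\C_1$ be the essential image of $\mathsf G$, and let $\C_{n+2}$ be the essential image of
$\C_n$ under $\mathsf{GF}$. These full subcategories decrease, and they are closed under subobjects and countable
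direct sums. So each object has a largest subprojection $z_n$ with range in $\C_n$ (possibly $z_n=0$). By polar
decomposition, all morphisms intertwine these projections. The projections $z_n-z_{n+1}$ and $\inf_nz_n$ thus
decompose $\C_0$ into mutually disjoint parts $\mathcal E_0,\mathcal E_1,\dots,\mathcal E_\infty$, and $\C_1$ is the
sum of all parts except $\mathcal E_0$. Moreover, $\mathsf{GF}$ is an equivalence $\mathcal E_n\to\mathcal E_{n+2}$.
The functor which is $\mathsf{GF}$ on the even parts and the identity on the others is an equivalence
$\C_0\to\C_1\simeq\Sol(\A)$. An irreducible object lies in a single part, so its index is preserved.
\end{proof}

\begin{corollary}\label{cr:wild}
Every unitary fusion category is a full tensor subcategory of $\Sol(\A)$. The invertible solitons of $\A$ admit no
Borel classification by countable structures.
\end{corollary}
\begin{proof}
Every unitary fusion category embeds fully into $\End(R)$ \cite{HY00}. For $z\in\TT^{\mathbb N}$ consider the
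automorphism $\alpha_z=\bigotimes_n\Ad\mathrm{diag}(1,z_n)$ of $R$. By the usual criterion for infinite tensor
products, $\alpha_z\cong\alpha_w$ if and only if $\sum_n|z_n-w_n|^2<\infty$. The same then holds for the solitons
$\hat\alpha_z$. This is the orbit relation of the turbulent action of $\ell^2$ on $\TT^{\mathbb N}$, and Hjorth's
theorem applies \cite{Hjo00}.
\end{proof}

\subsection{Dilation covariance}
Modular groups of different states differ by inner automorphisms. So the following statement does not depend on the
states used to define $\sigma_t$ on either side.

\begin{lemma}\label{lm:nonmod}
There is an irreducible $\rho\in\End(R)$ such that $\sigma_t\rho\not\cong\rho\sigma_t$ for all $t\neq0$.
\end{lemma}
\begin{proof}
Write $R=M_3(\CC)\otimes R^c$. Let $\psi_1,\psi_2$ be faithful normal product states whose densities on $M_3(\CC)$ are
proportional to $1$ and to $\mathrm{diag}(1,2,3)$. Then $\sigma_t^{\psi_1}\ne\sigma_t^{\psi_2}$ for $t\ne0$. Let
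$P=R\otimes R\otimes R$ and $\varphi=\psi_1\otimes\psi_2\otimes\psi_1$, and let $Q$ be the fixed point algebra of the
flip of the first two factors. The flip is outer. Hence $Q\cong R$ is an irreducible subfactor, and the flip is the
only nontrivial automorphism fixing $Q$ pointwise.

Fix $t\ne0$. Since $\sigma_t^\varphi$ does not commute with the flip, $\sigma_t^\varphi(Q)\ne Q$. Let $\mathsf E$ be
the expectation onto $Q$. The Connes cocycle $u=(D\varphi\circ\mathsf E:D\varphi)_t$ satisfies
$\Ad u\circ\sigma_t^\varphi|_Q=\sigma_t^{\varphi|_Q}$. So $u$ is not a scalar, and $|\varphi(u)|<1$.

Let $Q_\infty\subset P_\infty$ be the infinite tensor power of $Q\subset P$ with respect to
$\varphi_\infty=\varphi^{\otimes\infty}$. Both factors are isomorphic to $R$, so the inclusion defines
$\rho\in\End(R)$. The slice maps $\mathsf E_k$ onto $P^{\otimes k}$ send $Q_\infty'\cap P_\infty$ to scalars and
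converge to the identity, so $\rho$ is irreducible.

Suppose that $\Ad w\circ\sigma_t^{\varphi_\infty}=\sigma_t^{\varphi_\infty|_{Q_\infty}}$ on $Q_\infty$ for a unitary
$w\in P_\infty$. Then $(u^{\otimes k})^*w$ commutes with $\sigma_t^\varphi(Q)^{\otimes k}$. Hence
$w=u^{\otimes k}\otimes w_k$, and $w_k=u\otimes w_{k+1}$. As $\mathsf E_k(w)=\varphi_\infty(w_k)u^{\otimes k}$ tends to
$w$ strongly, $|\varphi_\infty(w_k)|\to1$. This contradicts $|\varphi_\infty(w_k)|\le|\varphi(u)|<1$.
\end{proof}

\begin{theorem}\label{th:dil}
Every conformal net has an irreducible soliton $\tau$ such that $\tau\circ\delta_s\not\cong\tau$ for all $s\ne0$. If
the net is strongly additive, every soliton of finite index is dilation covariant.
\end{theorem}
\begin{proof}
Take $\tau=\hat\rho$ with $\rho$ as in Lemma \ref{lm:nonmod}. If $\tau\delta_s\cong\tau$, then
$\delta_{-s}\tau\delta_s\cong\tau$. Both are localized in $(0,\infty)$, so they are equivalent in $\End(M)$. On
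$M=R\otimes M_1$, the automorphism $\delta_s$ is an inner perturbation of $\sigma_t\otimes\sigma_t$, where
$t=-s/2\pi$. Therefore $\sigma_{-t}\rho\sigma_t\otimes\id\cong\rho\otimes\id$. The intertwining unitary commutes with
the factor $M_1$, so it lies in $R$. This forces $t=0$.

The second assertion follows from Longo's cocycle argument \cite{Lon97}. Let $\rho$ be localized in $(0,\infty)$, let
$\mathsf E$ be a faithful normal expectation of $M$ onto $\rho(M)$, and put
$\psi=\omega\circ\rho^{-1}\circ\mathsf E$. The one-parameter group $V_t=(D\psi:D\omega)_t\Delta^{it}$ satisfies
$\Ad V_t\circ\rho=\rho\circ\delta_{-2\pi t}$ on $M$ and on $M'$. By strong additivity this holds everywhere.
\end{proof}

Solitons of a loop group net give positive-energy representations of the centrally extended group of loops with
compact support in $\RR$ \cite[Section 4.2]{DIT}, with the same intertwiners. So at every positive level the
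irreducible positive-energy representations of that group are not classifiable by countable structures, and some of
them are not dilation covariant.

\section{Central solitons}\label{sec:center}
In this section $\A$ is completely rational, and $\rho$ is an irreducible soliton localized in $(1,\infty)$.

\subsection{The action on sequences at infinity}
For sequences of vectors we write $\xi_n\approx\xi_n'$ if $\|\xi_n-\xi_n'\|\to0$. A \textbf{$\mu$-sequence} is a
bounded sequence $x_n\in N_{b_n}$, with $b_n\to\infty$, such that $x_n\Omega\approx\mu^{1/2}\Omega x_n$. Its adjoint is
a $\mu^{-1}$-sequence, and its product with a $\mu'$-sequence is a $\mu\mu'$-sequence. Since $\bigcap_bN_b=\CC$,
\begin{equation}\label{eq:weak}
 x_n-\omega(x_n)\to0\quad\text{$\sigma$-weakly.}
\end{equation}
By Lemma \ref{lm:units}, for each $\mu$ there is a $\mu$-sequence of matrix units $v_n$. It satisfies
$v_n^*v_n\to q_\mu:=\mu/(1+\mu)$ weakly.

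\begin{lemma}\label{lm:ct}
Suppose that the solitons $\alpha\rho\alpha^{-1}$, with $\alpha$ invertible, fall into countably many equivalence
classes. Then $\rho(x_n)\Omega\approx x_n\Omega$ for every $1$-sequence.
\end{lemma}
\begin{proof}
Let $G$ be the group of automorphisms of $M$ which fix $\A(0,1)$ pointwise. It is closed in the Polish group
$\Aut(M)$, whose topology is that of strong convergence of the standard implementations $U_\alpha$. By
\eqref{eq:restr} its elements are invertible solitons. Consider the closed subgroup
\[ \Gamma=\{(\alpha,W)\in G\times\mathrm U(\HH):\ \Ad W\circ\rho=\rho\circ\alpha,\ \
   \Ad W\circ j=j\circ\alpha\ \text{ on }M\}. \]
By irreducibility, $\alpha$ determines $W$ up to a phase. If $\alpha\rho=\Ad w\circ\rho\alpha$ with $w\in M$, then
$(\alpha,w^*U_\alpha)\in\Gamma$. So the image of $\Gamma\to G$ has countable index, and is not meager. By Pettis'
theorem \cite[Theorem 9.9]{Kec95}, a continuous homomorphism of Polish groups with nonmeager image is open.

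Let $(u_n)$ be a $1$-sequence of unitaries. Then $u_nj(u_n)x\Omega\to x\Omega$ for $x\in\bigcup_k\A(0,k)$, so
$\Ad u_n\to\id$ in $G$. We have $(\Ad u_n,\rho(u_n)j(u_n))\in\Gamma$ for large $n$. By openness there are
$\lambda_n\in\TT$ such that $\lambda_n\rho(u_n)j(u_n)\to1$ strongly. Hence
\[ \lambda_n\rho(u_n)\Omega\approx\Omega u_n\approx u_n\Omega . \]
By \eqref{eq:weak}, $\omega(\rho(u_n))-\omega(u_n)\to0$. Thus $\lambda_n\to1$, provided that $|\omega(u_n)|$ is bounded
below. This applies to $u_n=(1-x_n^2)^{1/2}\pm ix_n$ for any self-adjoint $1$-sequence with $\|x_n\|\le1/2$. The lemma
follows by linearity.
\end{proof}

\begin{lemma}\label{lm:char}
Suppose that $\rho(x_n)\Omega\approx x_n\Omega$ for every $1$-sequence. Then there is $s\in\RR$ such that
$\rho\kappa_s(x_n)\Omega\approx x_n\Omega$ for every $\mu$ and every $\mu$-sequence.
\end{lemma}
\begin{proof}
Fix a $\mu$-sequence of matrix units $(v_m)$. Passing to a subsequence, we may assume that $\rho(v_m^*)j(v_m^*)$
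converges weakly. The limit commutes with $\rho(M)$ and $M'$, so it is a scalar $\lambda$. Let $(x_n)$ be any
$\mu$-sequence. Then $(x_{n_k}v_{m_k}^*)$ is a $1$-sequence whenever $n_k,m_k\to\infty$, so
\[ \lim_{n,m\to\infty}\|\rho(x_n)\rho(v_m^*)\Omega-\Omega x_nv_m^*\|=0 . \]
Apply $j(v_m^*)$ and take the weak limit in $m$. We get
$\lambda\rho(x_n)\Omega\approx q_\mu\Omega x_n\approx q_\mu\mu^{-1/2}x_n\Omega$. For $x_n=v_n$, both
$\|\rho(x_n)\Omega\|^2$ and $\|x_n\Omega\|^2$ tend to $q_\mu$, so $|\lambda|=q_\mu\mu^{-1/2}$. Therefore there is
$\chi(\mu)\in\TT$ such that
\[ \rho(x_n)\Omega\approx\chi(\mu)x_n\Omega\quad\text{for every $\mu$-sequence.} \]

Let $(y_n)$ be a $\mu'$-sequence. Replacing $y_n\Omega$ by $\mu'^{1/2}\Omega y_n$ and back, we find
\[ \rho(x_ny_n)\Omega\approx\chi(\mu')\rho(x_n)y_n\Omega\approx\chi(\mu)\chi(\mu')x_ny_n\Omega . \]
Take matrix units for $x_n$ and $y_n$. By \eqref{eq:weak}, after passing to a subsequence of $(y_n)$ we have
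$\|x_ny_n\Omega\|^2\to q_\mu q_{\mu'}\neq0$. So $\chi$ is multiplicative.

Next let $\mu^{(k)}\to1$. Choose $w_k$ far enough along a $\mu^{(k)}$-sequence of matrix units. Then $(w_k)$ is a
$1$-sequence with $\rho(w_k)\Omega\approx\chi(\mu^{(k)})w_k\Omega$ and $\|w_k\Omega\|^2\to1/2$. Hence
$\chi(\mu^{(k)})\to1$. So $\chi$ is continuous, and $\chi(\mu)=\mu^{it}$ for some $t\in\RR$.

Put $s=-2\pi t$, and let $(x_n)$ be a $\mu$-sequence. For large $n$ we have $\kappa_s(x_n)=\sigma_t^\omega(x_n)$, and
this is again a $\mu$-sequence. From $\Delta^{1/2}x_n\Omega\approx\mu^{-1/2}x_n\Omega$ we get
$\Delta^{it}x_n\Omega\approx\mu^{-it}x_n\Omega$. Thus
$\rho\kappa_s(x_n)\Omega\approx\mu^{it}\Delta^{it}x_n\Omega\approx x_n\Omega$.
\end{proof}

\subsection{Extension across the point at infinity}
In the next two statements we assume that
\begin{equation}\label{eq:triv}
 \rho(x_n)\Omega\approx x_n\Omega\quad\text{for every $\mu$ and every $\mu$-sequence.}
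\end{equation}
Let $L$ be a finite or infinite tensor product of pairs $(M_2(\CC),\varphi_\mu)$, with arbitrary values of $\mu$. We
represent it in standard form with product vector $\zeta$, and write $\Xi=\Omega\otimes\zeta$ and
$\tilde\rho=\rho\otimes\id_L$.

\begin{lemma}\label{lm:stable}
There are $b>1$ and $0<\varepsilon<1/4$ such that, for every such $L$ and every unitary $u\in N_b\otimes L$,
\begin{equation}\label{eq:stable}
 \|uj(u)\Xi-\Xi\|<\varepsilon\quad\Longrightarrow\quad
 \mathrm{Re}\,\langle\tilde\rho(u)j(u)\Xi,\Xi\rangle\ge3/4 .
\end{equation}
\end{lemma}
\begin{proof}
For $L=\CC$ such $b$ and $\varepsilon$ exist, since otherwise a $1$-sequence of unitaries would violate
\eqref{eq:triv}. We show that the same constants work for all $L$. The hypothesis in \eqref{eq:stable} is an open
condition on $\langle uj(u)\Xi,\Xi\rangle$, and the conclusion is a closed condition. By strong density it suffices
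to treat finite tensor products and $u\in\A(b,c)\otimes L$ with $c<\infty$. We use induction on the number of factors.

Let $u=\sum_{k,l}u_{kl}\otimes e_{kl}\in\A(b,c)\otimes L\otimes M_2(\CC)$, where the last factor carries $\varphi_\mu$.
A $\mu$-sequence of matrix units defines embeddings $e\mapsto e^{(m)}$ of $M_2(\CC)$ into $M$. For large $m$,
$u^{(m)}=\sum_{k,l}u_{kl}(e_{kl}^{(m)}\otimes1)$ is a unitary in $N_b\otimes L$. We claim that for $\pi=\id$ and for
$\pi=\rho$,
\[ \pi(e^{(m)})j(f^{(m)})\longrightarrow\langle ej(f)\zeta_\mu,\zeta_\mu\rangle\quad\text{weakly},
   \qquad e,f\in M_2(\CC). \]
Weak limit points are scalars by irreducibility, so it is enough to compute vacuum expectations. For $\pi=\id$ they
converge to the stated value by \eqref{eq:p}. For $\pi=\rho$ the limit is the same by \eqref{eq:triv}, because each
$(e_{kl}^{(m)})_m$ is a $1$-, $\mu$- or $\mu^{-1}$-sequence.

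It follows that the two matrix coefficients in \eqref{eq:stable} for $u^{(m)}$ converge to those for $u$. So
\eqref{eq:stable} passes from $L$ to $L\otimes M_2(\CC)$.
\end{proof}

We would now like to average $u^*\rho(u)$ over unitaries of $N_b$, but these do not leave any state invariant. The
flip soliton provides a substitute for $N_b$ which is invariant under a modular group.

\begin{proposition}\label{pr:dhr}
If \eqref{eq:triv} holds, then $\rho$ extends to a DHR representation.
\end{proposition}
\begin{proof}
Take $b,\varepsilon$ from Lemma \ref{lm:stable}, and $\eta>0$ with $2\sqrt{2\eta}<\varepsilon$.

\emph{Step 1: a modular invariant subfactor.} Identify $M$ with $R$ in such a way that $\|\omega-\varphi_0\|<\eta$.
This is possible by the Connes--St\o rmer theorem. As $\theta$ has finite index, there is a faithful normal
expectation $\mathsf E$ of $M\otimes M$ onto $\theta(M\otimes M)$. The state
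$\psi_0=(\varphi_0\otimes\varphi_0)\circ\theta^{-1}\circ\mathsf E$ satisfies
$\sigma_t^{\psi_0}\circ\theta=\theta\circ\sigma_t^{\varphi_0\otimes\varphi_0}$. Choose $k\ge2$ and a unitary
$v\in(\A\otimes\A)(1/k,k)$ with $\|\psi_0\circ\Ad v^*-\omega\otimes\omega\|<\eta$. With $e^s=bk$, define
\[ \beta=(\delta_s\otimes\delta_s)\circ\Ad v,\qquad \psi=\psi_0\circ\beta^{-1},\qquad
   \iota(x)=\beta(\theta(1\otimes x)). \]
The range of $\iota$ commutes with $\beta\theta(\A(0,1/k)\otimes1)=\A(0,b)\otimes1$. It contains
$\beta\theta(1\otimes N_k)=N_c\otimes1$, where $c=bk^2$. Regard the domain of $\iota$ and the second tensor factor of
its target as $R$. By strong additivity,
\[ N_c\otimes1\subset\iota(R)\subset N_b\otimes R,\qquad
   \sigma_t^\psi\circ\iota=\iota\circ\sigma_t^{\varphi_0},\qquad \|\psi-\omega\otimes\varphi_0\|<2\eta . \]

\emph{Step 2: averaging.} Let $R_n\subset R$ be the product of the first $n$ matrix factors. Let $C_n$ be the
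centralizer of $\varphi_0\otimes\varphi_0$ in $R_n\otimes R_n$; these algebras increase. We use
Lemma \ref{lm:stable} with $L=R\otimes R$. For a unitary $u\in C_n$, the unitary
$\tilde u=(\iota\otimes\id)(u)\in N_b\otimes L$ is in the centralizer of $\psi\otimes\varphi_0$. So
$\tilde uj(\tilde u)$ fixes the vector of this state, which is within $\sqrt{2\eta}$ of $\Xi$. Hence
$\|\tilde uj(\tilde u)\Xi-\Xi\|<\varepsilon$, and \eqref{eq:stable} gives
\[ \mathrm{Re}\,\langle\tilde u^*\tilde\rho(\tilde u)\Xi,\Xi\rangle
  =\mathrm{Re}\,\langle\tilde\rho(\tilde u)j(\tilde u)\Xi,\tilde uj(\tilde u)\Xi\rangle\ge1/2 . \]
Let $z\in M\otimes R\otimes R$ be a weak limit point of the Haar averages
$\int_{\mathrm U(C_n)}\tilde u^*\tilde\rho(\tilde u)\,du$. Then $z\ne0$, and
\begin{equation}\label{eq:z}
 (\iota\otimes\id)(y)\,z=z\,\tilde\rho\big((\iota\otimes\id)(y)\big),\qquad y\in\textstyle\bigcup_nC_n .
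\end{equation}
First take $y=1\otimes w$, where $w$ permutes finitely many matrix factors carrying the same state. Then $z$ is
invariant under these permutations of the last copy of $R$. They preserve $\varphi_0$ and can move any $R_n$
arbitrarily far away. So $z$ equals its slice by $\varphi_0$, that is, $z=z_0\otimes1$.

Next take $y=x\otimes x^*$, where $x\in R_n$ is a tensor product of matrices $e_{kl}$. This element lies in $C_n$,
and \eqref{eq:z} gives $\iota(x)z_0=z_0(\rho\otimes\id)(\iota(x))$. By linearity and normality this holds for all
$x\in R$. Since $\iota(R)\supset N_c\otimes1$, a nonzero slice of $z_0$ belongs to
\[ \mathcal T=\{T\in M:\ xT=T\rho(x)\text{ for all }x\in N_c\}. \]

\emph{Step 3: the extension.} Let $e\neq0$ be the supremum of the right supports of the elements of $\mathcal T$. It
commutes with $\rho(N_c)$. It also commutes with $\rho(\A(0,c))$, because $\mathcal T$ is stable under right
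multiplication by this algebra. By strong additivity and irreducibility, $e=1$.

The elements of $\mathcal T$ commute with $M'$. Therefore the representation $x'x\mapsto x'\rho(x)$, for $x'\in M'$ and
$x\in N_c$, is a direct sum of subrepresentations of the identity representation. It extends to a normal
representation of the type III factor $M'\vee N_c=\A(S^1\setminus[0,c])$, so it is unitarily equivalent to the
identity representation. Thus $\rho$ is equivalent to a soliton which is the identity on $M'$ and on $N_c$, and
Lemma \ref{lm:dhr} applies.
\end{proof}

\begin{theorem}\label{th:center}
For an irreducible soliton $\rho$ of a completely rational conformal net, the following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha\rho\cong\rho\alpha$ for every invertible soliton $\alpha$.
\item[(ii)] The solitons $\alpha\rho\alpha^{-1}$, with $\alpha$ invertible, fall into countably many classes.
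\item[(iii)] $\rho\cong\pi\kappa_s$ for an irreducible DHR representation $\pi$ and some $s\in\RR$.
\end{enumerate}
The number $s$ and the class of $\pi$ are unique. In particular, the center of the group of classes of invertible
solitons is the direct product of the group of kinks and the finite group of invertible DHR sectors.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Lemmas \ref{lm:ct} and \ref{lm:char} and Proposition \ref{pr:dhr} show that (ii) implies
(iii).

Assume (iii), and let $\alpha$ be invertible. Localize $\pi$ in $(1,2)$, and $\alpha$ in $(b,\infty)$ with $b$ large.
Both $\pi$ and $\delta_{-s}\kappa_s$ are the identity on $N_b$ and map $\A(-\infty,b)$ into itself. By strong
additivity they commute with $\alpha$. Hence $\kappa_s\alpha\kappa_{-s}=\delta_s\alpha\delta_{-s}$, which is equivalent
to $\alpha$ by Theorem \ref{th:dil}. This proves (i).

If $\pi\kappa_s\cong\pi'\kappa_{s'}$, then $\kappa_{s-s'}$ is contained in $\bar\pi\pi'$. By strong additivity it is
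then a DHR representation. So $s=s'$ and $\pi\cong\pi'$.
\end{proof}

\section{Equivalences of soliton categories}\label{sec:tensor}
The \textbf{quasi-local algebra} $\mathfrak A$ of $\A$ is the norm closure of the union of the algebras of bounded
intervals. Let $\B$ be a second net. Following \cite{JST26}, an isomorphism $\Theta:\mathfrak A\to\mathfrak B$ has
\textbf{spread} $\ell$ if it maps $\A(m,n)$ normally into $\B(m-\ell,n+\ell)$ for all integers $m<n$, and likewise for
$\Theta^{-1}$. It has \textbf{bounded spread} if this holds for some $\ell$.

\subsection{Recovering the local algebras}
An object $X$ is \textbf{absorbing} if $XY\cong X\cong YX$ for every nonzero object $Y$ \cite{HP17}. Any two absorbing
objects are isomorphic. For coordinate-free nets the next lemma is due to Henriques \cite{Hen17b}.

\begin{lemma}\label{lm:abs}
The soliton $\Lambda$ is absorbing in $\Sol(\A)$.
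\end{lemma}
\begin{proof}
Let $\rho$ be localized in $(0,\infty)$. Then $\rho\Lambda=\Lambda$. The endomorphism $\Lambda\rho\Lambda^{-1}$ of
$\A(-3,0)$ fixes $\A(-3,-2)$ pointwise and preserves $\A(-5/2,0)$. By Lemma \ref{lm:ext} it extends to
$\rho'\in\End(M';\A(-\infty,-2))$, and $\Lambda\rho=\rho'\Lambda$ by additivity. As $M'$ is a type III factor, $\rho'$
is implemented by a unitary on $\HH$. So $\Lambda\rho\cong\Lambda$.
\end{proof}

We now form the spin chain of the endomorphism algebras of the powers of $\Lambda$, as one does for an object of a
fusion category \cite{Jon24}.

\begin{proposition}\label{pr:recover}
Let $\A,\B$ be any conformal nets. If $\Sol(\A)$ and $\Sol(\B)$ are equivalent as tensor categories, there is an
isomorphism $\mathfrak A\to\mathfrak B$ of spread $0$ which intertwines the integer translations.
\end{proposition}
\begin{proof}
Put $a_0=\infty$, $a_1=0$ and $a_{n+1}=\nu(a_n)$. The range of $\Lambda^n$ generates $\A(-\infty,a_n)$, so
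$\Hom(\Lambda^n,\Lambda^n)=N_{a_n}$ by Haag duality. The maps $T\mapsto T\otimes1$ and $T\mapsto1\otimes T$ from
$N_{a_n}$ to $N_{a_{n+1}}$ are the inclusion and $\Lambda$.

The map $\nu$ extends smoothly to $(-\infty,\infty]$ with $\nu(\infty)=0$. Choose a diffeomorphism
$h:[-1,0]\to[a_1,a_0]$ whose jet at $-1$ is the jet of $\nu\circ h$ at $0$. Extend it to a smooth embedding of
$(-\infty,0]$ by $h(x-1)=\nu(h(x))$. By diffeomorphism covariance, $h$ induces isomorphisms
$\A(-n,0)\to\Hom(\Lambda^n,\Lambda^n)$. Under them, the two maps above become the inclusion
$\A(-n,0)\subset\A(-n-1,0)$ and the translation by $-1$.

By Lemma \ref{lm:abs}, a tensor equivalence sends $\Lambda_\A$ to an object isomorphic to $\Lambda_\B$. It therefore
induces isomorphisms $\A(-n,0)\to\B(-n,0)$ which are compatible with both maps. Their integer translates are
compatible isomorphisms $\A(m,n)\to\B(m,n)$.
\end{proof}

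\subsection{Changing the end of an interval}
For the converse, let $\A,\B$ be completely rational, and identify $\mathfrak A$ with $\mathfrak B$ by an isomorphism
of bounded spread. After a dilation of both nets we may assume that, for all real $a<b$,
\begin{equation}\label{eq:spread}
 \A(a,b)\subset\B(a-1,b+1),\qquad \B(a,b)\subset\A(a-1,b+1).
\end{equation}
The identification need not be normal on half-lines, so it does not transport solitons. We work instead with bounded
intervals, by means of \eqref{eq:restr}. Consider the von Neumann algebras
\[ E=\A(0,20),\qquad D=\A(0,14)\vee\B(12,20). \]
Thus $D$ looks like $\A$ at its left end and like $\B$ at its right end. By \eqref{eq:spread} and additivity,
\begin{equation}\label{eq:D}
 \B(1,20)\subset D=\A(0,6)\vee\B(4,20)\subset\B(-1,20).
\end{equation}
Moreover, $D$ commutes with $\A(a,0)$ for $a<0$ and with $\B(20,b)$ for $b>20$.

Let $\C$ be the fusion category of DHR endomorphisms of $\A$ of finite index localized in $(8,9)$. They map $E$ and
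$D$ into themselves.

\begin{lemma}\label{lm:D}
Let $X$ be $D$ or $E$. Then $X\cong R$, the restriction functor $\C\to\End(X)$ is fully faithful, and there is an
isomorphism $X\otimes R\to X$ which sends $x\otimes1$ to $x$ for $x\in\A(0,8)$.
\end{lemma}
\begin{proof}
It suffices to treat $D$, since $E$ is the case $\B=\A$. Let $T\in D$ intertwine the restrictions of
$\pi,\pi'\in\C$. It commutes with $\A(a,0)$, $\A(0,8)$, $\A(9,14)$, $\B(12,20)$ and $\B(20,b)$. By strong additivity and
\eqref{eq:spread}, it commutes with $\A(-\infty,8)$ and $N_9$. So $T\in\A(8,9)$, and $T$ intertwines $\pi$ and $\pi'$.
Taking $\pi=\pi'=\id$ shows that $D$ is a factor.

Put $D_a=\A(a,14)\vee\B(12,20)$, so that $D_3\subset\B(2,20)\subset D_1$. Choose $\gamma_k$ supported in $(0,8)$ with
$\gamma_k(3)=1/k$ and $\gamma_k(1)=1/(k+1)$. The injective factor $\Ad U_\A(\gamma_k)(\B(2,20))$ lies between $D_{1/k}$
and $D_{1/(k+1)}$. These factors increase and generate $D$, so $D$ is injective.

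Apply Proposition \ref{pr:split} to $\B$, and transport it by the M\"obius map $x\mapsto20-1/x$. We get a copy of $R$
in $\B(19,20)$. It is a tensor factor of $D$, because $D$ commutes with $\B(20,21)$, and its relative commutant contains
$\A(0,8)$. Hence $D\cong R$, and $R\otimes R\cong R$ gives the last assertion.
\end{proof}

We need Popa's uniqueness theorem in the following form \cite[Theorem 2.2]{Izu17}. If a unitary fusion category has
fully faithful tensor functors to $\End(X_1)$ and $\End(X_2)$, with $X_1\cong X_2\cong R$, then some isomorphism
$X_1\to X_2$ carries the first functor to one which is unitarily and monoidally isomorphic to the second.

We also need Q-systems \cite{Lon94}. Let $\iota:X\to Y$ be a morphism of type III factors with conjugate $\bar\iota$,
and let $r\in\Hom(\id,\bar\iota\iota)$ and $\bar r\in\Hom(\id,\iota\bar\iota)$ solve the conjugate equations. Then the
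unitary equivalence class of the Q-system $(\bar\iota\iota,r,\bar\iota(\bar r))$ in $\End(X)$ determines $\iota$ up to
an isomorphism of $Y$.

\begin{lemma}\label{lm:cap}
There is an isomorphism $D\to E$ which is the identity on $\A(0,8)$.
\end{lemma}
\begin{proof}
Translate $\theta$ and $\bar\theta$ so that they are the identity to the left of $8$ and the flip to the right of $9$.
Standard solutions $r,\bar r$ of the conjugate equations lie in $(\A\otimes\A)(8,9)$. We have
\[ E\otimes D=(\A\otimes\A)(0,14)\vee\big(\A(12,20)\otimes\B(12,20)\big). \]
Both solitons preserve the first algebra on the right and flip the second one. So they map $E\otimes D$ into
$D\otimes E$, and similarly $D\otimes E$ into $E\otimes D$, and $E\otimes E$ into itself. Therefore the Q-systems of
\[ \theta:E\otimes D\to D\otimes E\qquad\text{and}\qquad\theta:E\otimes E\to E\otimes E \]
are the restrictions of the same Q-system $(\bar\theta\theta,r,\bar\theta(\bar r))$ to $E\otimes D$ and to $E\otimes E$.

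By Lemma \ref{lm:dhr}, $\bar\theta\theta$ is a DHR endomorphism of $\A\otimes\A$ of finite index, localized in $(8,9)$.
It is a direct sum of objects $\pi\otimes\pi'$ with $\pi,\pi'\in\C$ \cite[Lemma 27]{KLM01}. So the Q-system lies in
$\C\boxtimes\C$.

By Lemma \ref{lm:D} and Popa's theorem, there is an isomorphism $\Phi:D\to E$ which carries the restriction functor
$\C\to\End(D)$ to a functor isomorphic to the restriction $\C\to\End(E)$. Then $\id\otimes\Phi$ does the same for the
two restriction functors of $\C\boxtimes\C$. Hence it carries the first Q-system to one equivalent to the second. We
obtain an isomorphism
\[ \Psi:D\otimes E\to E\otimes E,\qquad \Psi\circ\theta=\theta\circ(\id\otimes\Phi). \]
For $x\in\A(0,8)$ we have $\theta(x\otimes1)=x\otimes1$, so $\Psi(x\otimes1)=x\otimes1$. Compose $\Psi$ with the
isomorphisms $D\cong D\otimes E$ and $E\otimes E\cong E$ from Lemma \ref{lm:D}.
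\end{proof}

\begin{lemma}\label{lm:BD}
Restriction is a tensor equivalence $\End(\B(-1,20);\B(-1,9))\to\End(D;\A(0,8))$.
\end{lemma}
\begin{proof}
An object on the left fixes $\A(0,8)$ pointwise and preserves $\B(4,20)$, so it preserves $D$ by \eqref{eq:D}.
Morphisms lie in $\B(9,20)\subset D$. Thus restriction is a faithful tensor functor. If $T\in D$ intertwines two
restrictions, it commutes with $\A(-2,0)\vee\A(0,8)\supset\B(-1,7)$. So it intertwines on
$\B(-1,7)\vee\B(4,20)=\B(-1,20)$, and the functor is full.

Let $\sigma\in\End(D;\A(0,8))$. It fixes $\B(1,7)$ pointwise. For $y\in\B(4,20)$, the element $\sigma(y)\in D$ commutes
with $\B(1,4)$ and with $\A(-2,0)\vee\A(0,3)\supset\B(-1,2)$. Hence $\sigma(y)\in\B(-1,4)'\cap\B(-1,20)=\B(4,20)$. By
Lemma \ref{lm:ext}, the restriction of $\sigma$ to $\B(4,20)$ extends to $\sigma'\in\End(\B(-1,20);\B(-1,7))$. By
\eqref{eq:D}, $\sigma'|_D=\sigma$. Solitons can be localized in any right half-line, so by \eqref{eq:restr} a unitary
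in $\B(7,20)\subset D$ conjugates $\sigma'$ to an endomorphism fixing $\B(-1,9)$. This proves essential surjectivity.
\end{proof}

\begin{theorem}\label{th:complete}
For completely rational conformal nets $\A$ and $\B$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Sol(\A)$ and $\Sol(\B)$ are equivalent as tensor categories.
\item[(ii)] There is an isomorphism $\mathfrak A\to\mathfrak B$ which maps $\A(m,n)$ onto $\B(m,n)$ for all integers
$m<n$ and intertwines the integer translations.
\item[(iii)] There is an isomorphism $\mathfrak A\to\mathfrak B$ of bounded spread.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{pr:recover} shows that (i) implies (ii), and (ii) trivially implies (iii). Assume (iii). By
\eqref{eq:restr} and Lemmas \ref{lm:cap} and \ref{lm:BD},
\[ \Sol(\A)\simeq\End(E;\A(0,8))\simeq\End(D;\A(0,8))\simeq\End(\B(-1,20);\B(-1,9))\simeq\Sol(\B).\qedhere \]
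\end{proof}

\begin{corollary}\label{cr:c}
The tensor category of solitons of a holomorphic net determines its central charge, and it is not equivalent to
$\End(R)$. In particular, the soliton categories of the tensor powers of the $(E_8)_1$ net are pairwise inequivalent,
although they all have trivial Drinfel'd center and each is a full tensor subcategory of every other.
\end{corollary}
\begin{proof}
Sopenko \cite[Theorem 2.8, Proposition 4.2]{Sop26} proved that holomorphic nets whose quasi-local algebras are
isomorphic with bounded spread have the same central charge. He also proved that for $c\ne0$ there is no such
isomorphism with the spin chain $\bigotimes_\ZZ B(\ell^2)$. The first assertion follows from
Proposition \ref{pr:recover}.

The absorbing $R$--$R$ bimodule is $L^2(R)\otimes L^2(R)$, and its $n$-th power has endomorphism algebra
$R^{\mathrm{op}}\otimes B(L^2(R))^{\otimes(n-1)}\otimes R$. So an equivalence $\Sol(\A)\simeq\End(R)$ would give, as in
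Proposition \ref{pr:recover}, an isomorphism of bounded spread between $\mathfrak A$ and $\bigotimes_\ZZ B(L^2(R))$.
This is excluded, since $c>0$. The centers are trivial by \cite{Hen17b}, and the embeddings come from
\eqref{eq:restr} and Theorem \ref{th:univ}(a).
\end{proof}

\section{Outlook}\label{sec:outlook}
The following questions are not settled here.
\begin{itemize}
\item Do the central charge and the braided category of DHR sectors determine $\Sol(\A)$ for completely rational
$\A$? By Theorem \ref{th:complete} this is a question on quasi-local algebras. For holomorphic nets it is closely tied
to the conjecture of \cite{JST26} that the Brauer group of the line is generated by the $(E_8)_1$ net.
\item Does Theorem \ref{th:univ}(b) hold for the Virasoro nets with $c>1$? They are not strongly additive, and we have
only the embedding in part (a).
\item Does Theorem \ref{th:center} hold for all strongly additive nets? The finiteness of $\mu_\A$ enters the
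implication from (ii) to (iii) only through the expectation onto the range of the flip soliton.
\end{itemize}

{\small
\begin{thebibliography}{MTW18}
\bibitem[Ara71]{Ara71} H. Araki, Asymptotic ratio set and property $L'_\lambda$, \emph{Publ. RIMS} 6 (1970/71).
\bibitem[Con75]{Con75} A. Connes, Outer conjugacy classes of automorphisms of factors, \emph{Ann. Sci. \'Ecole Norm.
Sup.} 8 (1975).
\bibitem[CS78]{CS78} A. Connes, E. St\o rmer, Homogeneity of the state space of factors of type $\mathrm{III}_1$,
\emph{J. Funct. Anal.} 28 (1978).
\bibitem[DIT20]{DIT} S. Del Vecchio, S. Iovieno, Y. Tanimoto, Solitons and nonsmooth diffeomorphisms in conformal nets,
\emph{Comm. Math. Phys.} 375 (2020).
\bibitem[Fr\"o76]{Fro76} J. Fr\"ohlich, New super-selection sectors (``soliton-states'') in two dimensional Bose quantum
field models, \emph{Comm. Math. Phys.} 47 (1976).
\bibitem[GF93]{GF93} F. Gabbiani, J. Fr\"ohlich, Operator algebras and conformal field theory, \emph{Comm. Math. Phys.}
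155 (1993).
\bibitem[GK96]{GK96} L. Ge, R. Kadison, On tensor products of von Neumann algebras, \emph{Invent. Math.} 123 (1996).
\bibitem[Haa87]{Haa87} U. Haagerup, Connes' bicentralizer problem and uniqueness of the injective factor of type
$\mathrm{III}_1$, \emph{Acta Math.} 158 (1987).
\bibitem[Hen17a]{Hen17a} A. Henriques, What Chern--Simons theory assigns to a point, \emph{Proc. Natl. Acad. Sci. USA}
114 (2017).
\bibitem[Hen17b]{Hen17b} A. Henriques, Bicommutant categories from conformal nets, arXiv:1701.02052.
\bibitem[Hjo00]{Hjo00} G. Hjorth, \emph{Classification and orbit equivalence relations}, Amer. Math. Soc., 2000.
\bibitem[HP17]{HP17} A. Henriques, D. Penneys, Bicommutant categories from fusion categories, arXiv:1511.05226.
\bibitem[HP23]{HP23} A. Henriques, D. Penneys, Representations of fusion categories and their commutants,
arXiv:2004.08271.
\bibitem[HY00]{HY00} T. Hayashi, S. Yamagami, Amenable tensor categories and their realizations as AFD bimodules,
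\emph{J. Funct. Anal.} 172 (2000).
\bibitem[Izu17]{Izu17} M. Izumi, A Cuntz algebra approach to the classification of near-group categories,
arXiv:1512.04288.
\bibitem[Jon24]{Jon24} C. Jones, DHR bimodules of quasi-local algebras and symmetric quantum cellular automata,
\emph{Quantum Topol.} 15 (2024).
\bibitem[JST26]{JST26} C. Jones, N. Sopenko, R. Thorngren, Quantum cellular automata and invertible phases of matter,
arXiv:2608.26456.
\bibitem[Kec95]{Kec95} A. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem[KLM01]{KLM01} Y. Kawahigashi, R. Longo, M. M\"uger, Multi-interval subfactors and modularity of representations
in conformal field theory, \emph{Comm. Math. Phys.} 219 (2001).
\bibitem[KST92]{KST92} Y. Kawahigashi, C. Sutherland, M. Takesaki, The structure of the automorphism group of an
injective factor and the cocycle conjugacy of discrete abelian group actions, \emph{Acta Math.} 169 (1992).
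\bibitem[Lon94]{Lon94} R. Longo, A duality for Hopf algebras and for subfactors I, \emph{Comm. Math. Phys.} 159 (1994).
\bibitem[Lon97]{Lon97} R. Longo, An analogue of the Kac--Wakimoto formula and black hole conditional entropy,
\emph{Comm. Math. Phys.} 186 (1997).
\bibitem[LR95]{LR95} R. Longo, K.-H. Rehren, Nets of subfactors, \emph{Rev. Math. Phys.} 7 (1995).
\bibitem[LX04]{LX04} R. Longo, F. Xu, Topological sectors and a dichotomy in conformal field theory, \emph{Comm. Math.
Phys.} 251 (2004).
\bibitem[McD70]{McD70} D. McDuff, Central sequences and the hyperfinite factor, \emph{Proc. London Math. Soc.} 21 (1970).
\bibitem[MT09]{MT09} T. Masuda, R. Tomatsu, Approximate innerness and central triviality of endomorphisms,
arXiv:0802.0344.
\bibitem[MTW18]{MTW18} V. Morinelli, Y. Tanimoto, M. Weiner, Conformal covariance and the split property, \emph{Comm.
Math. Phys.} 357 (2018).
\bibitem[M\"ug05]{Mug05} M. M\"uger, Conformal orbifold theories and braided crossed $G$-categories, \emph{Comm. Math.
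Phys.} 260 (2005).
\bibitem[Sop26]{Sop26} N. Sopenko, Chiral central charge from modular flow, arXiv:2612.46932.
\end{thebibliography}}
\end{document}
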